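\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\begin{center}
{\Large Affine Lie algebras, consistent Lax pairs and integrable discretizations of arbitrary order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every affine Lie algebra, twisted or untwisted, and every positive integer $\nu$ we construct a consistent set of six discrete, semi-discrete and continuous systems with Lax pairs. The continuous member is exactly the Drinfeld--Sokolov Toda lattice of the algebra. The fully discrete member is birational and multidimensionally consistent, and on a mesh of size $\ep$ it approximates every smooth solution of the Toda lattice with error $O(\ep^\nu)$. The lattice shifts commute with the Drinfeld--Sokolov flows and expand into Miwa shifts of them. The number of fields is within a factor of eight of a general lower bound for Lax matrices of this accuracy. The examples include a sixth order system for $E_8^{(1)}$.
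\end{abstract}

\section{Introduction}

Drinfeld and Sokolov \cite{DS} (see also \cite{Wi}) attached to each affine Lie algebra a two-dimensional Toda lattice and a hierarchy of its symmetries, all given by Lax pairs. Garifullin and Habibullin \cite{GH} proposed to discretize this formalism by adding two difference equations to the Toda Lax pair. The four linear equations produce a consistent set of six nonlinear systems. In general, however, the continuous member of their set is not the Toda lattice of the given algebra. Their examples for $D_3^{(2)}$ and $B_2^{(1)}$ are periodic lattices with three and four fields. They note that the reduction to the true Toda lattice usually contradicts the other five systems, and they leave the discretization problem open.

Darboux transformations for the classical series were found in \cite{NW,Zh}. Difference Toda systems, with Lax pairs for several series, were studied in \cite{Wa,GHY,Fu}, and semi-discrete Drinfeld--Sokolov hierarchies of several classical types in \cite{YF}. The closest convergence result is due to Bobenko, Matthes and Suris \cite{BMS}. They proved that Hirota's discrete sine-Gordon equation, together with its B\"acklund transformations, converges with error $O(\ep)$.

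Our aim is to obtain, for all affine algebras, consistent sets that contain the true Toda lattice and provably discretize it to any prescribed order. Theorem 1 gives the sets, and Theorem 2 relates them to the hierarchy. The main results are Theorem 3, on convergence, and Theorem 4, on the number of fields that a given order requires.

The tools come from earlier work. Theorem 1 uses dressing by rational loops \cite{TU}, the reduction group \cite{Mi}, and the description of B\"acklund transformations as modifications of bundles \cite{LOZ}. Viewing a lattice step as a shift of higher times goes back to Miwa \cite{Mw}. Schiff \cite{Sc} obtained first and second order lattice equations of KdV type by approximating the exponential in a loop group. Our convergence proof is built on the nonlinear d'Alembert formula of Krichever \cite{Kr}, whose discrete sine-Gordon version is in \cite{Ko}.

\section{General scheme}

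We begin with standard facts, see \cite{DS} and \cite[Chs.~8, 14]{Kac}. An affine Lie algebra, taken without centre and derivation, has the principal realization $\mathfrak L=\bigoplus_{k\in\mathbb Z}\lambda^k\g_k$. Here $\g$ is a complex simple Lie algebra with a Coxeter automorphism $\sigma$ of order $\ell$, $\omega=e^{2\pi i/\ell}$, and $\g_k$ is the eigenspace of $\sigma$ with eigenvalue $\omega^k$. The subalgebra $\h=\g_0$ is abelian, of dimension $r$. The algebra $\mathfrak L$ is generated by elements $\lambda e_i$, $\lambda^{-1}f_i$, $0\le i\le r$, with
$$[e_i,f_j]=\delta_{ij}h_i,\quad [F,e_i]=\alpha_i(F)e_i,\quad [F,f_i]=-\alpha_i(F)f_i\qquad(F\in\h).$$
Fix nonzero numbers $c_i$ with $\sum c_ih_i=0$ and put
$$\Lambda=\sum e_i,\qquad \bar\Lambda=\sum c_if_i .$$
These elements commute and are regular semisimple. Their common centralizer $\s$ is a Cartan subalgebra of $\g$. The spaces $\s_k=\s\cap\g_k$ satisfy $\s_0=0$ and $\s_1=\C\Lambda$. The positive $k$ with $\s_k\neq0$ are the exponents of $\mathfrak L$.

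We regard elements of $\g$ and of the adjoint group $G$ as matrices acting on $\g$. The torus $H=\exp\h$ is the identity component of the fixed group $G^\sigma$. The torus $S=\exp\s$ is the centralizer in $G$ of $\Lambda$, and also of $\bar\Lambda$. An element of $H\cap S$ fixes all $e_i,f_i$, so $H\cap S=\{1\}$.

A {\it loop} is a rational $G$-valued function, regular at $0$ and $\infty$, such that $g(\omega\lambda)=\sigma g(\lambda)\sigma^{-1}$. A {\it step} is a loop with values in $S$. Every coweight $\mu\in\s$ and polynomial $f$ with $f(0)=1$ give a step
\begin{equation}\label{step}
R_{\mu,f}(\lambda)=\prod_{l=0}^{\ell-1}f(\omega^{-l}\lambda)^{\sigma^l\mu}.
\end{equation}
It is regular at infinity because $\sum_l\sigma^l\mu\in\s_0=0$.

Let $R$ be a step, and choose one point $a_j$ in each $\omega$-orbit of its poles. Let $G_j$ be the group of holomorphic $G$-valued germs at $a_j$. Then $R\in G_j(\lambda-a_j)^{\mu_j}$ for a coweight $\mu_j$. Put
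$$M_R=\prod_j G_j\backslash G_jRG_j .$$
A $G$-valued function $g$ holomorphic at all $a_j$ acts on $p=(G_jg_j)$ by $g\cdot p=(G_jg_jg^{-1})$. We write $Z\cdot p$ for the corresponding action of a $\g$-valued function by a vector field. The action depends on finitely many Taylor coefficients. The space $M_R$ is a product of orbits in the affine Grassmannian. It is a smooth irreducible variety of dimension
$$d(R)=\sum_jd(\mu_j),\qquad d(\mu)=\tfrac12\sum_\alpha|\alpha(\mu)|,$$
where $\alpha$ runs over the roots of $(\g,\s)$.

A loop $U$ has {\it type $R$} if it is regular wherever $R$ is, $U(\infty)=R(\infty)$, and $U\in G_jRG_j$ for all $j$. Such a loop has a class $[U]\in M_R$.

\head{Lemma.} {\it A loop of type $R$ is determined by its class. These classes form a Zariski open set $M_R^\circ\ni[R]$. The loop $U_p$ of class $p\in M_R^\circ$ depends regularly on $p$, and $U_p(0)\in HR(0)$.}

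\head{Proof.} If $[U']=[U]$, then $U'U^{-1}$ has no poles and equals $1$ at infinity, so $U'=U$.

Given $p$, extend its representatives $g_j$ by the $\sigma$-symmetry to germs $g_a$ at all poles $a$ of $R$. Consider row vectors $\psi$ that are holomorphic away from these poles and have $\psi g_a^{-1}$ holomorphic at $a$. They are the local sections of a vector bundle $\mathcal E_p$ of degree zero on the sphere, which depends algebraically on $p$. The rows of any loop of class $p$ trivialize $\mathcal E_p$. Triviality means $H^0(\mathcal E_p(-1))=0$, which is an open condition.

Suppose that $\mathcal E_p$ is trivial. Solving a linear system, we find a unique matrix $U$ of global sections with $U(\infty)=R(\infty)$, and it is regular in $p$. The germs $u_a=Ug_a^{-1}$ are holomorphic and invertible. For $\xi,\xi'\in\g$ the function $U[U^{-1}\xi,U^{-1}\xi']$ equals $u_a[u_a^{-1}\xi,u_a^{-1}\xi']$ near $a$. It therefore has no poles and equals $[\xi,\xi']$. So $U$ takes values in $\operatorname{Aut}\g$, and by connectedness in $G$. The matrix $\sigma^{-1}U(\omega\lambda)\sigma$ solves the same linear problem, so $U$ is a loop. Finally, $U_p(0)\in G^\sigma$ and $M_R^\circ$ is connected, which gives the last claim.\eop

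Take two steps $R,\bar R$ without common poles. The fields are $F_{n,m}\in\h$ on the vertices of the lattice and $p_{n,m}\in M_R^\circ$, $q_{n,m}\in M_{\bar R}^\circ$ on its edges. The four linear equations are
\begin{equation}\label{lin}
\begin{aligned}
P_{n+1,m}&=U_{n,m}P_{n,m},&\qquad P_{n,m+1}&=V_{n,m}P_{n,m},\\
\partial_xP_{n,m}&=X_{n,m}P_{n,m},&\partial_yP_{n,m}&=Y_{n,m}P_{n,m}.
\end{aligned}
\end{equation}
From now on unshifted indices are often omitted. The potential $U$ is the loop of type $R$ and class $p$, $V$ is the loop of type $\bar R$ and class $q$, and
$$X=\lambda^{-1}e^{F}\bar\Lambda e^{-F},\qquad Y=\lambda\Lambda+F_y .$$
The vertex fields, taken modulo the periods of the exponential, are tied to the edge fields by
\begin{equation}\label{pot}
e^{F_{n+1,m}}=U(0)e^{F}R(0)^{-1},\qquad e^{F_{n,m+1}}=V(0)e^{F}\bar R(0)^{-1}.
\end{equation}
The right-hand sides lie in $H$ by the Lemma. With \eqref{pot} understood, the six nonlinear systems are
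\begin{align}
p_{n,m+1}&=V\cdot p,\qquad q_{n+1,m}=U\cdot q,\label{UV}\\
F_{xy}&=-\sum_{i=0}^rc_ie^{-\alpha_i(F)}h_i,\label{XY}\\
p_x&=X\cdot p,\label{XU}\\
p_y&=Y\cdot p,\label{YU}\\
q_x&=X\cdot q,\label{XV}\\
q_y&=Y\cdot q.\label{YV}
\end{align}
Equation \eqref{XY} is the Toda lattice of $\mathfrak L$.

\head{Theorem 1.} {\it Systems \eqref{UV}--\eqref{YV} are equivalent to the pairwise compatibility conditions of \eqref{lin}. They are consistent in the following sense. A solution $F_{0,0}$ of \eqref{XY} near a point, and generic values of $p_{n,0},q_{0,m}$ at that point, determine a unique local solution of all six systems on any finite rectangle of the lattice. The map \eqref{UV} is birational. It is multidimensionally consistent for any collection of steps with pairwise disjoint sets of poles.}

\head{Proof.} The equation $X_y-Y_x+[X,Y]=0$ reads $F_{xy}=[e^F\bar\Lambda e^{-F},\Lambda]$, which is \eqref{XY}. The discrete compatibility condition is
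\begin{equation}\label{zc}
U_{n,m+1}V=V_{n+1,m}U .
\end{equation}
System \eqref{UV} says that its two sides have the same class at every pole. Both sides equal $R(\infty)\bar R(\infty)$ at infinity, so \eqref{UV} is equivalent to \eqref{zc}.

Let $Z(t)\in\mathfrak L$, and let $\Phi_t=Z\Phi$, $\Phi(0)=1$. The equation $p_t=Z\cdot p$ says that the class of $U\Phi$ is constant. Hence
\begin{equation}\label{key}
p_t=Z\cdot p\iff Z':=U_tU^{-1}+UZU^{-1}\ \text{ has no poles in }\C^*.
\end{equation}
Write $F'=F_{n+1,m}$. The function $X'$ vanishes at infinity. At $0$ it has a simple pole, with residue $e^{F'}\bar\Lambda e^{-F'}$ by \eqref{pot}. The function $Y'$ is $\lambda\Lambda+O(1)$ at infinity, and $Y'(0)=F'_y$ by \eqref{pot}. So \eqref{XU} is equivalent to $X'=X_{n+1,m}$, and \eqref{YU} to $Y'=Y_{n+1,m}$. The same argument applies to $V$.

Now let $F$ solve \eqref{XY}, and let $P$ solve $P_x=XP$, $P_y=YP$ with $P=1$ at the given point. Then $p=P\cdot p^0$ is the solution of \eqref{XU}, \eqref{YU} with initial value $p^0$. The pair $X',Y'$ has zero curvature, so $F'$ solves \eqref{XY}. The same holds for $q$. The shifted field $p_{n,m+1}=VP\cdot p^0$ satisfies the shifted equations \eqref{XU}, \eqref{YU}, because $VP$ solves the shifted linear equations. The field $q_{n+1,m}$ is treated likewise. The two values of $F_{n+1,m+1}$ agree by \eqref{zc} at $\lambda=0$. Induction over the squares gives the common solution, provided all edge fields stay in $M_R^\circ$ and $M_{\bar R}^\circ$. This is an open condition on the data, and it holds for the constant data $[R],[\bar R]$.

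By \eqref{zc}, $[U^{-1}]=V_{n+1,m}^{-1}\cdot[U_{n,m+1}^{-1}]$ in $M_{R^{-1}}$, and similarly for $V^{-1}$. So the rational map \eqref{UV} is injective on an open set, hence birational. With a third lattice direction, the two ways of shifting its edge field across a square are given by the two sides of \eqref{zc}, so they agree.\eop

Thus \eqref{XU}, \eqref{YU} and \eqref{XV}, \eqref{YV} are B\"acklund transformations of the Toda lattice, and \eqref{UV} is their superposition formula. The edge fields cannot be dispensed with.

\head{Proposition.} {\it Any loop $U(x,y,\lambda)$ that gauges the pair $X,Y$ of a solution $F$ of \eqref{XY} into that of a solution $F'$ arises from a step in this way. No constraint on $(F,p)$ that leaves $F,F_x,F_y$ free is compatible with \eqref{XU}, \eqref{YU}.}

\head{Proof.} We have $U=P'U(x_0,y_0)P^{-1}$, so the poles of $U$ and its double cosets at them are constant. By the Cartan decomposition each double coset contains some $(\lambda-a)^\mu$. The value $U(\infty)$ commutes with $\Lambda$, so it lies in the finite group $S^\sigma$. Hence $U$ has type $R$, where $R$ is a constant times a product of steps \eqref{step}. The element $e^{-F'}U(0)e^F$ commutes with $\bar\Lambda$, so it lies in $S\cap HR(0)=\{R(0)\}$. This is \eqref{pot}, and \eqref{key} gives the equations for $p$.

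A compatible constraint is a submanifold of $\h\times M_R$ tangent to $(F_x,X\cdot p)$ and $(F_y,Y\cdot p)$ for all $F_x,F_y\in\h$. Locally it has the form $\h\times M'$, with $M'$ tangent to the vector fields of $\h$, $\lambda\Lambda$ and $X$. These elements generate $\mathfrak L$, which realizes arbitrary finite jets at the points $a_j$. So $M'$ is open.\eop

The least number of fields on an edge, for a nonconstant step, is therefore $d_0=\min_{\mu\ne0}d(\mu)$. This is the smallest coefficient of a simple root in the sum of the positive roots of $\g$. Let $\nu_0+1$ be the least exponent greater than $1$. The standard tables give the following values.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c||l|c|c}
$\mathfrak L$&$d_0$&$\nu_0$&$\mathfrak L$&$d_0$&$\nu_0$\\\hline
$A_1^{(1)}$&$1$&2&$A_2^{(2)}$&2&4\\
$A_r^{(1)}$, $r\ge2$&$r$&1&$G_2^{(1)}$, $D_4^{(3)}$&6&4\\
$B_r^{(1)}$, $A_{2r-1}^{(2)}$, $r\ge2$&$2r-1$&2&$F_4^{(1)}$, $E_6^{(2)}$&16&4\\
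$A_{2r}^{(2)}$, $r\ge2$&$2r$&2&$E_6^{(1)}$&16&3\\
$C_r^{(1)}$, $D_{r+1}^{(2)}$, $r\ge3$&$2r$&2&$E_7^{(1)}$&27&4\\
$D_r^{(1)}$, $r\ge4$&$2r-2$&2&$E_8^{(1)}$&58&6
\end{tabular}
\end{center}
Only for $A_r^{(1)}$ is $d_0=r$. So only in that case can $p$ be recovered from $F_{n,m}$ and $F_{n+1,m}$, as it is in \cite{GH}.

\section{Continuum limit}

\subsection{Lattice shifts and Drinfeld--Sokolov flows}

We use the following facts from \cite{DS,Wi}. Put $\s_-=\prod_{k\ge1}\lambda^{-k}\s_{-k}$. There is a formal series $W=\exp\sum_{k\ge1}\lambda^{-k}w_k$, with $w_k\in\g_{-k}$ polynomial in $F_y,F_{yy},\dots$, such that
\begin{equation}\label{W}
W^{-1}(YW-W_y)\in\lambda\Lambda+\s_- .
\end{equation}
Property \eqref{W} determines $W$ up to a right factor in $\exp\s_-$. For $s\in\lambda^k\s_k$, $k\ge1$, let $B_s$ be the part of $WsW^{-1}$ polynomial in $\lambda$. The Drinfeld--Sokolov flows are $\partial_sF=B_s|_{\lambda=0}$. They are commuting symmetries of \eqref{XY}, with linear equations $\partial_sP=B_sP$, and
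\begin{equation}\label{sW}
\partial_sW=B_sW-W(s+\chi_s),\qquad\chi_s\in\s_- .
\end{equation}
For $s=\lambda\Lambda$ we have $B_s=Y$ and $\partial_s=\partial_y$. The linear part of $\partial_sF$ is $(\ad\lambda\Lambda)^{-k}[s,\partial_y^kF]$. It is nonzero for $s\neq0$, because $\h,\Lambda,\bar\Lambda$ generate $\g$.

Let $R$ be a step with $R(0)=1$, and expand
$$\log R=\sum_{k\ge1}s_k,\qquad s_k\in\lambda^k\s_k .$$
We say that $R$ has {\it order $\nu$} if $\log R=\lambda\Lambda+O(\lambda^{\nu+1})$.

Put $\zeta=\ep\lambda$. The loops of type $R(\ep\lambda)$ are $U_p(\zeta)$, $p\in M_R^\circ$. The truncation $W_N=\exp\sum_{k\le N}\ep^k\zeta^{-k}w_k$ of $W$ acts on $M_R$ as a function of $\zeta$. For small $\ep$ define
\begin{equation}\label{data}
p^\ep=W_N\cdot[R]\in M_R^\circ,\qquad U^\ep(y,\lambda)=U_{p^\ep}(\ep\lambda).
\end{equation}
These depend on finitely many derivatives of $F$ at $y$. Since $S$-valued germs fix $[R]$, the case $N=\infty$ is a formal solution of \eqref{YU}, by \eqref{W}. Let $T(y',y)$ be the transition matrix of $P_y=YP$ from $y$ to $y'$.

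\head{Theorem 2.} {\it (a) Every flow $\partial_s$, extended by $\partial_sp=B_s\cdot p$ and $\partial_sq=B_s\cdot q$, commutes with the lattice shifts.

(b) The shifted field, given by $e^{F'}=U^\ep(y,0)e^F$, has the expansion
\begin{equation}\label{miwa}
F'=\exp\Big(\sum_k\ep^k\partial_{s_k}\Big)F+O(\ep^{N+1}).
\end{equation}

(c) If $R$ has order $\nu$, $N\ge\nu+1$ and $F$ is smooth, then
\begin{equation}\label{local}
U^\ep(y,\lambda)=T(y+\ep,y)+\ep^{\nu+1}B_{s_{\nu+1}}+O(\ep^{\nu+2})
\end{equation}
uniformly for $y$ and $\lambda\in\C$ in compact sets.}

\head{Proof.} (a) Expand $U$ at infinity. The series $W'=UWR(\infty)^{-1}$ satisfies \eqref{W} for $Y'$. By \eqref{key}, $B'=(\partial_sU)U^{-1}+UB_sU^{-1}$ is a polynomial in $\lambda$, and it equals $W'sW'^{-1}+O(\lambda^{-1})$. So $B'$ is the matrix $B_s$ of the field $F'$. At $\lambda=0$, \eqref{pot} gives $B'(0)=\partial_sF'$. The shifted edge fields are treated as in Theorem 1.

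(b) We compare two factorizations. Let $\mathcal R$ be the ring of matrix formal power series in $\zeta$ and $\eta=\lambda^{-1}$, with coefficients polynomial in $F_y,F_{yy},\dots$. Note that $\zeta^i\eta^j=\ep^i\lambda^{i-j}$. The monomials with $i\ge j$ and those with $i<j$ give complementary subrings $\mathcal R_+$ and $\mathcal R_-$.

The function $U_{p^\ep}(\zeta)$ is holomorphic in $(\ep,\zeta)$ near the origin, where it equals $1$. Thus $U^\ep\in\mathcal R_+$. By the choice of $p^\ep$, the function $\tilde W=U^\ep W_NR(\zeta)^{-1}$ is holomorphic for all $\zeta\ne0$ and equals $1$ at infinity. Expanding it in an annulus $C|\ep|<|\zeta|<C^{-1}$, we get
\begin{equation}\label{f1}
U^\ep W_N=\tilde WR(\zeta),\qquad\tilde W\in1+\mathcal R_- .
\end{equation}

Next put $\mathcal D=\sum\ep^k\partial_{s_k}$, $\mathcal B=\sum\ep^kB_{s_k}\in\mathcal R_+$ and $\chi=\sum\ep^k\chi_{s_k}\in\mathcal R_-$. By \eqref{sW},
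$$\mathcal DW=\mathcal BW-W\big(\log R(\zeta)+\chi\big).$$
Write $W(t)=e^{t\mathcal D}W$, and define $\mathcal B(t)$, $\chi(t)$ in the same way. Let $\Pi(t)\in\mathcal R_+$ solve $\Pi_t=\mathcal B(t)\Pi$, $\Pi(0)=1$. All coefficients here are polynomials in $t$. Since $\s$ is abelian, the two series
$$\Pi(t)W\qquad\text{and}\qquad W(t)\exp\Big(t\log R(\zeta)+\int_0^t\chi(t')\,dt'\Big)$$
solve the same linear equation with the same initial value. At $t=1$ this gives
\begin{equation}\label{f2}
\Pi(1)W=\hat WR(\zeta),\qquad\hat W\in1+\mathcal R_- .
\end{equation}

Modulo $\eta^{N+1}$ we have $W_N\equiv W$, so \eqref{f1} and \eqref{f2} give $U^\ep\Pi(1)^{-1}\equiv\tilde W\hat W^{-1}$. The left side is in $\mathcal R_+$ and the right side is in $1+\mathcal R_-$. Hence both are congruent to $1$. Since $\mathcal R_+\cap\eta^{N+1}\mathcal R=\ep^{N+1}\mathcal R_+$, we conclude that
\begin{equation}\label{UPi}
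U^\ep\equiv\Pi(1)\pmod{\ep^{N+1}} .
\end{equation}
At $\lambda=0$ the matrix $\mathcal B(t)$ becomes $e^{t\mathcal D}\mathcal DF\in\h$, so $\Pi(1)$ becomes $\exp(e^{\mathcal D}F-F)$. This proves \eqref{miwa}.

(c) For a step of order $\nu$,
$$\mathcal B(t)=\ep e^{t\ep\partial_y}Y+\ep^{\nu+1}B_{s_{\nu+1}}+O(\ep^{\nu+2}).$$
With the first term alone, $\Pi(1)$ is the Taylor series of $T(y+\ep,y)$. So \eqref{UPi} gives \eqref{local} for Taylor series in $\ep$. The remainders are uniform, because $U^\ep$ is holomorphic in $(\ep,\lambda,w_1,\dots,w_N)$ and $T$ is smooth.\eop

\subsection{Convergence}

The linear equations in $x$ and $y$ keep their form under the substitution
\begin{equation}\label{mirror}
x\leftrightarrow y,\quad\Lambda\leftrightarrow\bar\Lambda,\quad\lambda\to\lambda^{-1},\quad\sigma\to\sigma^{-1},\quad F\to-F,\quad P\to e^{-F}P .
\end{equation}
Let $R$ have order $\nu$, and let $\bar R$ have order $\nu$ in the mirror sense, that is, $\log\bar R=\lambda^{-1}\bar\Lambda+O(\lambda^{-\nu-1})$ at infinity. We consider the consistent set with steps $R(\ep\lambda)$ and $\bar R(\lambda/\ep)$.

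Let $F$ be a smooth solution of \eqref{XY} on $Q=[0,x_1]\times[0,y_1]$, and let $P$ solve its Lax pair with $P(0,0)=1$. We choose discrete Goursat data from the values of $F$ on the axes. Put $F_{0,0}=F(0,0)$ and
\begin{equation}\label{gour}
U_{n,0}=U^\ep(n\ep,\lambda),\qquad V_{0,m}=e^{F_{0,m+1}}\,\bar U^\ep(m\ep,\lambda)\,e^{-F_{0,m}} .
\end{equation}
Here $U^\ep$ is \eqref{data} for $F(0,y)$ with $N=\nu+1$, and $\bar U^\ep$ is its counterpart under \eqref{mirror} for $F(x,0)$. The loop $\bar U^\ep$ equals $\bar R(0)$ at $\lambda=0$ and lies in $H$ at $\lambda=\infty$. We fix $F_{0,m+1}$ by $V_{0,m}(\infty)=1$. Then $V_{0,m}$ has the required type and satisfies \eqref{pot}.

\head{Theorem 3.} {\it For all small $\ep>0$, system \eqref{UV}, \eqref{pot} with data \eqref{gour} has a solution on the whole grid $(m\ep,n\ep)\in Q$. With $P_{0,0}=1$,
$$F_{n,m}=F(m\ep,n\ep)+O(\ep^\nu),\qquad P_{n,m}=P(m\ep,n\ep)+O(\ep^\nu),$$
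uniformly on the grid and for $\lambda$ in compact subsets of $\C^*$. If $s_{\nu+1}\ne0$, the exponent $\nu$ cannot be increased for these data.}

\head{Proof.} The matrix $P_{n,0}=U_{n-1,0}\cdots U_{0,0}$ has $O(\ep^{-1})$ factors. Each is $1+O(\ep)$ and, by \eqref{local}, differs from the exact transition matrix by $O(\ep^{\nu+1})$. The same holds for the product of the $\bar U^\ep$. Its value at $\lambda=\infty$ gives $F_{0,m}=F(m\ep,0)+O(\ep^\nu)$. Hence for any fixed $\varrho>1$,
\begin{equation}\label{axes}
\begin{aligned}
P_{n,0}&=P(0,n\ep)+O(\ep^\nu),&&|\lambda|\le\varrho,\\
P_{0,m}&=P(m\ep,0)+O(\ep^\nu),&&|\lambda|\ge\varrho^{-1}.
\end{aligned}
\end{equation}

At a grid point $(x,y)=(m\ep,n\ep)$ put
$$A^+=P(x,y)P(x,0)^{-1},\qquad A^-=P(x,y)P(0,y)^{-1}.$$
These are transition matrices in $y$ and in $x$. So $A^+$ is entire in $\lambda$, with $A^+(0)=e^{F(x,y)-F(x,0)}$, and $A^-$ is entire in $\lambda^{-1}$, with $A^-(\infty)=1$. They and their inverses are bounded on $\varrho^{-1}\le|\lambda|\le\varrho$, uniformly on $Q$. By \eqref{axes},
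$$K:=A^-P_{n,0}P_{0,m}^{-1}(A^+)^{-1}=1+O(\ep^\nu)$$
on this annulus, and therefore in the Wiener algebra of the unit circle.

Let $\pi_-$ be the projection onto negative powers of $\lambda$. The equation $K_-=1-\pi_-(K_-(K-1))$ is solved by contraction. Put $K_+=K_-K$. Then $K_\pm=1+O(\ep^\nu)$, $K_+$ is holomorphic and invertible inside the circle, $K_-$ is so outside it, and $K_-(\infty)=1$. With $A^\pm_{n,m}=K_\pm A^\pm$ define
\begin{equation}\label{dal}
P_{n,m}=A^-_{n,m}P_{n,0}=A^+_{n,m}P_{0,m}.
\end{equation}
The first expression is meromorphic outside the circle and the second inside, so $P_{n,m}$ is rational.

By Liouville's theorem, invertible holomorphic factors satisfying \eqref{dal} and $A^-_{n,m}(\infty)=1$ are unique. Hence they have the $\sigma$-symmetry. Also $A^-_{n,0}=A^+_{0,m}=1$, so \eqref{dal} agrees with the data on the axes. The bracket argument in the proof of the Lemma shows that $P_{n,m}$ and $A^\pm_{n,m}$ take values in $G$. Now
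$$U_{n,m}:=P_{n+1,m}P_{n,m}^{-1}=A^-_{n+1,m}U_{n,0}(A^-_{n,m})^{-1}=A^+_{n+1,m}(A^+_{n,m})^{-1}.$$
The poles of $R(\ep\lambda)$ lie outside the circle, so these formulas show that $U_{n,m}$ has type $R(\ep\lambda)$. In the same way $V_{n,m}:=P_{n,m+1}P_{n,m}^{-1}$ has type $\bar R(\lambda/\ep)$. These loops satisfy \eqref{zc}, so their classes solve \eqref{UV} on the whole grid.

The estimate for $P_{n,m}$ follows from \eqref{axes} and \eqref{dal}. By \eqref{pot},
$$e^{F_{n,m}}=A^+_{n,m}(0)e^{F_{0,m}}=K_+(0)\,e^{F(x,y)-F(x,0)+F_{0,m}}=e^{F(x,y)}+O(\ep^\nu).$$
Finally, \eqref{local} at $\lambda=0$ gives
$$F_{n,0}-F(0,n\ep)=\ep^\nu\int_0^{n\ep}\partial_{s_{\nu+1}}F(0,y)\,dy+O(\ep^{\nu+1}).$$
If $s_{\nu+1}\neq0$, the integrand is nonzero for general $F$.\eop

\head{Corollary.} {\it Fix a third step independent of $\ep$ and an initial value $p^0$ of its edge field. If the corresponding B\"acklund transform of $F$ is regular on $Q$, then the transform of $F_{n,m}$ converges to it with error $O(\ep^\nu)$.}

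\medskip
Indeed, the two edge fields are $P\cdot p^0$ and $P_{n,m}\cdot p^0$, and the Lemma applies.

\subsection{Order and number of fields}

\head{Theorem 4.} {\it (a) There is a step of order $\nu_0$ with $d(R)=d_0$.

(b) For every $\nu$ there is a step of order $\nu$ with $d(R)\le\nu d_0$. If all exponents are odd, there is one with $d(R)\le\lceil\nu/2\rceil d_0$. In all cases one can have $d(R)<8r\lceil\nu/2\rceil$.

(c) Let $U^\ep(\lambda)$ be any family of matrices that depends on $F$ through $d$ parameters and satisfies $U^\ep=T(\ep,0)+O(\ep^{\nu+1})$ for $|\lambda|=1$. Assume that the dependence is holomorphic, and the estimate uniform, on a fixed ball about zero in the space of polynomials $F(y)$ of degree at most $\lceil\nu/2\rceil$. Then $d\ge r\lceil\nu/2\rceil$.}

\medskip
By \eqref{mirror}, parts (a) and (b) also provide the steps $\bar R$. Part (c) does not assume that $U^\ep$ is rational or comes from a step.

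\head{Proof.} (a), (b) Let $\mu^{(k)}$ be the component of $\mu$ in $\s_k$, and let $\log f=\sum\phi_k\lambda^k$. From \eqref{step},
\begin{equation}\label{logR}
\log R_{\mu,f}=\ell\sum_{k\ge1}\phi_k\lambda^k\mu^{(k)},\qquad d(R_{\mu,f})\le d(\mu)\deg f .
\end{equation}
The Weyl orbit of a nonzero coweight spans $\s$. So we can choose $\mu$ with $d(\mu)=d_0$ and $\mu^{(1)}\ne0$. Define $c$ by $c\ell\mu^{(1)}=\Lambda$.

The polynomial $f=1+c\lambda$ gives (a), since $\s_k=0$ for $1<k\le\nu_0$. The Taylor polynomial of $e^{c\lambda}$ of degree $\nu$ gives order $\nu$. If all exponents are odd, only the odd part of $\log f$ enters \eqref{logR}. We then take the Pad\'e numerator of degree $k=\lceil\nu/2\rceil$, for which $f(\lambda)/f(-\lambda)=e^{2c\lambda}+O(\lambda^{2k+1})$.

By the table, $d_0\le29r/4$ always. Even exponents occur only for $A_r^{(1)}$, $D_r^{(1)}$ and $E_6^{(1)}$, where $d_0\le8r/3$. This gives the last bound in (b).

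(c) Put $k=\lceil\nu/2\rceil$ and suppose $d<rk$. For each $\ep$ there is then a variation $\delta F_y=\sum_{i<k}b_iy^i$, with $b_i\in\h$ and $\max|b_i|=1$, on which the differential of $U^\ep$ at $F=0$ vanishes. By Cauchy's estimate, the corresponding variation of $T(\ep,0)$ is $O(\ep^{\nu+1})$. On the other hand,
$$e^{-\ep\lambda\Lambda}\,\delta T=\sum_{j\ge0}\frac{(-\lambda)^j}{j!}(\ad\Lambda)^j\int_0^\ep y^j\,\delta F_y\,dy .$$
Each $(\ad\Lambda)^j$ is injective on $\h$, because $\Lambda$ is semisimple and $\s_0=0$. Taking Fourier coefficients in $\lambda$, we obtain
$$\sum_{i<k}\frac{\ep^ib_i}{i+j+1}=O(\ep^{\nu-j}),\qquad0\le j<k .$$
The Hilbert matrix is invertible, so $b_i=O(\ep^{\nu-2k+2})=O(\ep)$ for all $i$. This contradicts $\max|b_i|=1$.\eop

Formula \eqref{logR} also shows that products of steps, with $\mu$ running over a basis of coweights, realize any prescribed $s_1,\dots,s_N$. By \eqref{miwa}, every flow $\partial_s$ of degree $k$ is therefore the limit of $(F'-F)/\ep^k$ for a suitable lattice direction. This is a statement about a single shift. Convergence of solutions is proved here only for the Toda lattice.

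\section{Examples of consistent sets}

\subsection{Systems corresponding to $A_r^{(1)}$}

We use matrices of size $r+1$ modulo scalars, with $(\Lambda\xi)_j=\xi_{j-1}$, $\bar\Lambda=\Lambda^{-1}$ and $F$ diagonal and traceless. The steps $R=1+\lambda\Lambda$ and $\bar R=1+\lambda^{-1}\bar\Lambda$ give
$$U=e^{F_{n+1,m}-F}+\ep\lambda\Lambda,\qquad V=1+\ep\lambda^{-1}e^{F_{n,m+1}}\bar\Lambda e^{-F}.$$
Up to signs and scaling, these are the potentials of \cite{GH}.

For $r=1$, equation \eqref{XY} is the sinh-Gordon equation. The Pad\'e steps have order $2k$ with $k$ fields, so they attain the bound of Theorem 4(c) for every $k$. The first two are $1+\lambda\Lambda$ and $1+\lambda\Lambda+\lambda^2/3$. For the other algebras we have not determined the exact minimum for all orders.

\subsection{Systems corresponding to $A_2^{(2)}$}

Take the same $\Lambda,\bar\Lambda$ of size three, with indices $0,1,2$, and $F=\diag(0,u,-u)$. Then \eqref{XY} is the Tzitz\'eica equation $u_{xy}=e^{2u}-e^{-u}$. Here $\ell=6$ and $\sigma Z=-CZ^*C^{-1}$, where $C=\diag(1,\omega^4,\omega^2)$ and $*$ is the adjoint for the form $\sum\xi_j\xi'_{-j}$. Put
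$$R=(1+\lambda\Lambda/2)(1-\lambda\Lambda/2)^{-1},\qquad\bar R(\lambda)=R(4\lambda).$$
Since $\Lambda^3=1$, modulo scalars $\log R=\lambda\Lambda+\lambda^5\Lambda^2/80+\cdots$. So both steps have order four.

For $p=(1,p_1,p_2)^T$ put $\tau(p)=2p_1p_2-1$ and
\begin{gather*}
L(p,\kappa)=(A-\kappa\Lambda)^{-1}(B+\kappa\Lambda),\\
B=\diag(p_2,\,p_1^{-1},\,p_1p_2^{-1}),\qquad A=B\diag(1,\tau,\tau^{-1}).
\end{gather*}
The identities $AA^*=BB^*$ and $\Lambda(A+B)^*=(A+B)\Lambda$ imply $L(p,\kappa)L(p,-\kappa)^*=1$, which gives the $\sigma$-symmetry. The class of $L$ is its kernel at $\kappa=-1$, and this kernel is spanned by $p$. Thus $U=L(p,\ep\lambda/2)$ and $V=L(q,2\lambda/\ep)$. Systems \eqref{pot} and \eqref{UV} become
\begin{gather*}
e^{u-u_{n+1,m}}=\tau(p),\qquad e^{u-u_{n,m+1}}=\tau(q),\\
p_{n,m+1}\propto L(q,-4/\ep^2)\,p,\qquad q_{n+1,m}\propto L(p,-\ep^2/4)\,q .
\end{gather*}
With $a=-2/\ep$, the semi-discrete systems for $p$ are
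\begin{align*}
ap_{1,x}&=e^{2u}p_2-e^{-u}p_1^2,&ap_{2,x}&=e^{-u}(1-p_1p_2),\\
p_{1,y}&=u_yp_1+a(1-p_1p_2),&p_{2,y}&=-u_yp_2+a(p_1-p_2^2).
\end{align*}
Those for $q$ are the same with $a=-\ep/2$.

This is the classical Tzitz\'eica transformation \cite{RS}. By Theorem 3 its superposition lattice converges with order four, and by Theorem 4(c) two fields are the minimum for this order. As a check, linearizing the $y$-equations at $u=0$, $p_1=p_2=1$ gives
$$u_{n+1,m}=\frac{12+6\ep\partial_y+\ep^2\partial_y^2}{12-6\ep\partial_y+\ep^2\partial_y^2}\,u=e^{\ep\partial_y}u+O(\ep^5).$$

\subsection{Systems corresponding to $E_8^{(1)}$}

The formulas below hold for every untwisted algebra. Let $\rho\in\h$ satisfy $\alpha_i(\rho)=1$ for $i\ge1$. For a loop or a potential $g$, the matrix $\hat g=\lambda^{-\rho}g\lambda^\rho$ depends only on $z=\lambda^\ell$. In particular,
$$\hat Y=F_y+ze_0+\sum_{i\ge1}e_i,\qquad\hat X=z^{-1}c_0e^{-\alpha_0(F)}f_0+\sum_{i\ge1}c_ie^{-\alpha_i(F)}f_i .$$
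Let $v,w$ belong to the $G$-orbit of a long root vector. Normalize the invariant form so that long roots have square length $2$. Then $[v,[v,Z]]=-2(v,Z)v$. Write the Gauss decomposition as $e^v=n_-(v)^{-1}t(v)\,n_+(v)$ with $t(v)\in H$, and put
$$\hat U=n_-(v)\exp\frac{av}{a-z},\qquad\hat V=n_-(w)\exp\frac{bw}{b-z}.$$
Nilpotent factors of this kind were used for $GL_n$ in \cite{Go}.

The matrix $\hat U(0)$ is upper triangular and $\hat U(\infty)$ is lower unipotent. So $U$ is a loop with $U(0)=t(v)$ and $U(\infty)=1$. A computation in $SL_2$ shows that its coweight $\mu$ is the coroot of a long root. The orbit of $v$ has dimension $d(\mu)$, so $v$ is a birational coordinate on $M_R$.

Cancelling the poles in \eqref{key} gives $Z\cdot v=[\hat Z(a),v]-a(v,\hat Z_z(a))v$. This integrates to
$$g\cdot v=\frac{\Ad\hat g(a)\,v}{1+a\big(v,\hat g(a)^{-1}\hat g_z(a)\big)} .$$
With $\Delta=1+ab(v,w)/(a-b)^2$, the fully discrete system is therefore
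\begin{gather*}
e^{F_{n+1,m}-F}=t(v),\qquad e^{F_{n,m+1}-F}=t(w),\\
v_{n,m+1}=\frac1\Delta\Ad n_-(w)\Big(v+\frac{b}{b-a}[w,v]-\frac{b^2(v,w)}{(a-b)^2}\,w\Big),\\
w_{n+1,m}=\frac1\Delta\Ad n_-(v)\Big(w+\frac{a}{a-b}[v,w]-\frac{a^2(v,w)}{(a-b)^2}\,v\Big).
\end{gather*}
The semi-discrete systems are
$$v_x=[\hat X(a),v]+a^{-1}c_0e^{-\alpha_0(F)}(v,f_0)\,v,\qquad v_y=[\hat Y(a),v]-a(v,e_0)\,v,$$
together with the same equations for $w$ with $b$ in place of $a$.

For $G_2^{(1)}$, $F_4^{(1)}$ and $E_8^{(1)}$ these are the minimal sets of Theorem 4(a), with $a$ proportional to $\ep^{-\ell}$ and $b$ to $\ep^\ell$. The first two have $6$ and $16$ fields on an edge and converge with error $O(\ep^4)$. The $E_8^{(1)}$ system has $58$ fields on an edge and converges with error $O(\ep^6)$.

\end{document}
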